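\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\me}[1]{\left\langle #1 \right\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\be}{\beta_{\rm eff}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact energy scale factor of the quantum-heat fluctuation relation\\ in $N$-level systems under projective measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the energy scale factor $\be$ for which the quantum heat $Q$ of a monitored system obeys $\langle e^{-\be Q}\rangle=1$. The number $N$ of levels, the number $M$ of projective measurements and the initial populations are arbitrary. We express $\be$ as a single explicit integral of the phase of $1-G$, where $G$ is the characteristic function of $Q$. We prove that, as the measured observable is varied, $\be$ fills exactly the interval between the extreme partial inverse temperatures of the initial state. Its distance from the large-$M$ value is bounded uniformly in the initial state, with a matching lower bound and an explicit rate in $M$. We also show that a known sufficient condition for a time-independent scale factor is necessary, if independence is required on an open set of initial states. The asymptotic laws known for three levels and $M\to\infty$ are extended to every $N$ and to finite $M$, constant terms included.
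\end{abstract}

\maketitle

\section{Introduction}

Fluctuation relations constrain the statistics of the energy that a small system exchanges with its surroundings\,\cite{Jarzynski1997,Esposito2009,Campisi2011}. For a system prepared at inverse temperature $\beta$ and evolving under a unital map, the energy variation $Q$ recorded by two energy measurements\,\cite{Talkner2007} satisfies $\me{e^{-\beta Q}}=1$\,\cite{Rastegin2013}. This covers sequences of projective measurements, for which $Q$ is called quantum heat\,\cite{Elouard2017,Gherardini2018}. If the initial state is not thermal, the equality survives with $\beta$ replaced by a scale factor $\be$, defined implicitly as the nontrivial solution of $\me{e^{-\be Q}}=1$\,\cite{Hernandez2020,Giachetti2020}.

In Ref.\,\cite{Giachetti2020}, Giachetti, Gherardini, Trombettoni and Ruffo studied $\be$ for three levels and a large number $M$ of measurements. They observed numerically that the final state is uniform, deduced the characteristic function of $Q$, and computed $\be$ numerically. They also derived its behavior in two limits of the initial state, finding a bounded plateau and a linear divergence. A general analytical expression and the $N$-level case were left open.

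Later work clarified the asymptotic regime. The approach to infinite temperature, already discussed in Ref.\,\cite{Yi2011}, was analyzed for $N$ levels in Refs.\,\cite{Gherardini2021,Gherardini2022}, together with its exceptions and the limiting characteristic function. Dissipative qutrits were studied in Refs.\,\cite{Hernandez2022,Hernandez2024}. In Ref.\,\cite{Hernandez2024} it was shown, in any dimension, that the asymptotic scale factor is unique, and a sufficient condition was given for it to apply at finite times too. The search for a necessary condition was stated there as an open problem. To our knowledge, the value of $\be$ for a general spectrum and its dependence on $M$ have remained undetermined.

In this paper we obtain, for every $N$,
(i) the exact range of $\be$ over all measured observables, Eq.\,\eqref{range};
(ii) an explicit expression of $\be$ at any $M$, Eqs.\,\eqref{exact} and \eqref{exactgen};
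(iii) upper and lower bounds of the same order on its distance from the large-$M$ value, Eqs.\,\eqref{upper} and \eqref{lower}, with the rate \eqref{rate}, and the converse \eqref{iff} of the theorem of Ref.\,\cite{Hernandez2024};
(iv) its asymptotic behavior near pure states, Eqs.\,\eqref{plateau} and \eqref{linear}.
All results are derived analytically.

\section{The Protocol}

We adopt the protocol of Ref.\,\cite{Giachetti2020}. The Hamiltonian and the initial state are
\begin{equation}
H=\sum_{k=1}^N E_k\proj{E_k}\ ,\qquad \rho_0=\sum_{k=1}^N c_k\proj{E_k}\ ,
\end{equation}
with $E_1<\dots<E_N$ and, unless otherwise stated, all $c_k>0$. We write
\begin{equation}
\Delta_k=E_{k+1}-E_k\ ,\qquad \Delta=\min_k\Delta_k\ ,\qquad D=E_N-E_1\ .
\end{equation}
A first energy measurement gives $E_n$. A nondegenerate observable $O$, with eigenstates $\ket{\Omega_k}$ and $[H,O]\neq0$, is then measured $M$ times. Between measurements $j-1$ and $j$ the system evolves with $U(\tau_j)=e^{-iH\tau_j}$, where the waiting times may be random. A last energy measurement gives $E_m$, and $Q=E_m-E_n$.

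The probability of $E_m$ given $E_n$ is the entry $T_{mn}$ of the matrix\,\cite{Gherardini2021}
\begin{equation}\label{T}
T^{(M)}=\overline{W^{\sf T}L(\tau_M)\cdots L(\tau_2)W}\ ,\qquad
W_{kn}=|\langle\Omega_k|E_n\rangle|^2\ ,\qquad
L_{kl}(\tau)=|\langle\Omega_k|U(\tau)|\Omega_l\rangle|^2\ ,
\end{equation}
where the bar is the average over the waiting times. The distribution $P(Q)$ has characteristic function
\begin{equation}\label{G}
G(z)=\me{e^{-zQ}}=\sum_{m,n}T_{mn}\,c_n\,e^{-z(E_m-E_n)}\ ,\qquad z\in\mathbb{C}\ .
\end{equation}

All the matrices in Eq.\,\eqref{T} are doubly stochastic, hence contractions in the Euclidean norm. If $T^{(M)}$ were the identity, every column of $W$ would have norm one. Then $W$ would be a permutation, which is excluded by $[H,O]\neq0$. Since the only triangular doubly stochastic matrix is the identity, $Q$ takes both signs with positive probability.

It is convenient to remove the trivial solution of $G=1$ by introducing the entire function
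\begin{equation}\label{F}
F(z)=\frac{G(z)-1}{z}=-\me{\int_0^Q e^{-zs}\,ds}\ .
\end{equation}
For real $\epsilon$ one has $F'(\epsilon)=\langle\int_0^Q s\,e^{-\epsilon s}ds\rangle>0$, and $F(\pm\infty)=\pm\infty$ because $Q$ takes both signs. We define $\be$ as the unique real zero of $F$. Since $F(0)=-\me{Q}$, this is the usual nonzero root of $G=1$ if $\me{Q}\neq0$, and $\be=0$ otherwise. By strict monotonicity, $\be$ depends continuously on $c$ and $T$. The definition applies to any stochastic matrix $T$, unital or not, as long as $Q$ takes both signs. In risk theory the same root is known as the adjustment coefficient\,\cite{Asmussen2010}.

\subsection{Intermezzo on the Stability of $\be$}

For two levels, $F=0$ is solved by
\begin{equation}\label{two}
\be=\frac{1}{\Delta}\ln\frac{c_1T_{21}}{c_2T_{12}}\ ,
\end{equation}
so relative errors in the probabilities become additive errors in $\be$. We show here that this property holds for every $N$. Let $P$ and $\tilde P$ be two heat distributions with the same nonzero values of $Q$. If the ratios $\tilde P(Q)/P(Q)$, $Q\neq0$, differ from one another by at most a factor $e^{d}$, then
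\begin{equation}\label{stab}
|\tilde\beta_{\rm eff}-\be|\le \frac{d}{\Delta}\ .
\end{equation}

To see this, put $Q_\pm=\max(\pm Q,0)$ and write
\begin{equation}
F=A_--A_+\ ,\qquad A_\pm(\epsilon)=\me{\int_0^{Q_\pm}e^{\mp\epsilon s}ds}\ ,\qquad \psi=\ln\frac{A_-}{A_+}\ ,
\end{equation}
so that $\psi(\be)=0$. Let $\bar s(\epsilon,q)$ be the mean of $s$ on $[0,q]$ with weight $e^{\epsilon s}$. It increases with $q$, and the reflection $s\to q-s$ gives $\bar s(\epsilon,q)+\bar s(-\epsilon,q)=q$. Now $A_-'/A_-$ is a weighted average of values $\bar s(\epsilon,q)$, and $-A_+'/A_+$ is a weighted average of values $\bar s(-\epsilon,q)$, always with $\Delta\le q\le D$. Therefore
\begin{equation}\label{psi}
\Delta\le\psi'(\epsilon)\le D\qquad\text{for all real }\epsilon\ .
\end{equation}
The hypothesis gives $|\tilde\psi-\psi|\le d$ everywhere. Hence $|\psi(\tilde\beta_{\rm eff})|\le d$, and Eq.\,\eqref{stab} follows from Eq.\,\eqref{psi}. By Eq.\,\eqref{two}, the constant $1/\Delta$ is attained for two levels.

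For dense spectra, $\Delta$ can be replaced in Eq.\,\eqref{stab} by $\min_\pm\me{Q_\pm^2}/(2\me{Q_\pm})$, evaluated with $P$. Indeed, $\ln A_\pm$ are convex, so that $\psi'(\epsilon)\ge A_-'(0)/A_-(0)$ for $\epsilon\ge0$ and $\psi'(\epsilon)\ge -A_+'(0)/A_+(0)$ for $\epsilon\le0$.

\section{Parametrization of the Initial State and Range of $\be$}\label{sec:range}

Following Ref.\,\cite{Giachetti2020}, we describe $\rho_0$ through the partial inverse temperatures
\begin{equation}
b_k=\frac{1}{\Delta_k}\ln\frac{c_k}{c_{k+1}}\quad(k=1,\dots,N-1)\ ,\qquad b_{1N}=\frac1D\ln\frac{c_1}{c_N}\ .
\end{equation}
These are the inverse virtual temperatures of Refs.\,\cite{Brunner2012,Skrzypczyk2015}. Their extremes are known to fix the direction of the \emph{mean} heat exchanged with a thermal probe\,\cite{Lipka2023}; see also Ref.\,\cite{Sonkar2026}. For $N=3$, the parametrization of Ref.\,\cite{Giachetti2020} in terms of a thermal component $\beta$ and a non-thermal component $\alpha$ reads
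\begin{equation}\label{alphabeta}
(c_1,c_2,c_3)=\frac{1}{\tilde Z(\alpha,\beta)}\left(e^{-\beta E_1+\alpha\Delta_2^2/v},\ e^{-\beta E_2+\alpha D^2/v},\ e^{-\beta E_3+\alpha\Delta_1^2/v}\right),
\end{equation}
with $v^2=3(\Delta_1^2+\Delta_2^2+D^2)$ and $\tilde Z$ the normalization. It gives $b_{13}=\beta+\alpha(\Delta_2-\Delta_1)/v$.

The $b_k$ fix the possible values of $\be$ completely. For every $M\ge1$ and every distribution of the waiting times,
\begin{equation}\label{range}
\big\{\be:\ [H,O]\neq0\big\}=\Big[\min_k b_k\,,\ \max_k b_k\Big]\ .
\end{equation}
In particular, $\be$ is independent of the observable if and only if $\rho_0$ is thermal.

We first prove that $\be$ lies in this interval. The argument holds for any doubly stochastic $T$ other than the identity, and uses the discrete form of Hoeffding's covariance identity\,\cite{Lehmann1966}. With $y_m=e^{-\epsilon E_m}$ and $a_n=c_ne^{\epsilon E_n}$, one has $G-1=\sum_{m,n}(T_{mn}-\delta_{mn})y_ma_n$. The rows and columns of $T_{mn}-\delta_{mn}$ sum to zero, so summation by parts in both indices gives
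\begin{equation}
G(\epsilon)-1=\sum_{k,l=1}^{N-1}K_{kl}\,(y_k-y_{k+1})(a_{l+1}-a_l)\ ,\qquad
K_{kl}=\min(k,l)-\sum_{m\le k}\sum_{n\le l}T_{mn}\ .
\end{equation}
Here $K_{kl}\ge0$, because $k$ rows of $T$ sum to $k$ and $l$ columns sum to $l$. Dividing by $\epsilon$ and using $a_{l+1}/a_l=e^{(\epsilon-b_l)\Delta_l}$, we find
\begin{equation}
F(\epsilon)=\sum_{l=1}^{N-1}g_l(\epsilon)\left[e^{(\epsilon-b_l)\Delta_l}-1\right],\qquad
g_l(\epsilon)=a_l\sum_{k=1}^{N-1}K_{kl}\int_{E_k}^{E_{k+1}}e^{-\epsilon E}\,dE\ \ge0\ .
\end{equation}
Thus $F(\min_kb_k)\le0\le F(\max_kb_k)$, as required.

It remains to show that every value is attained. There is nothing to prove if all the $b_k$ coincide. Otherwise, let $b_k$ be the smallest and $b_l$ the largest, and let $V_j(\theta)$ be the real rotation by $\theta$ in the plane of $\ket{E_j}$ and $\ket{E_{j+1}}$. For a small fixed $\theta>0$, consider observables with eigenstates
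\begin{equation}
\ket{\Omega_n}=V_k\big((1-u)\theta\big)\,V_l(u\theta)\ket{E_n}\ ,\qquad 0\le u\le1\ .
\end{equation}
The product of rotations is close to the identity and never equal to it, so $[H,O]\neq0$ for all $u$. At $u=0$ only the levels $k$ and $k+1$ are mixed, with $T_{k,k+1}=T_{k+1,k}>0$, and Eq.\,\eqref{two} gives $\be=b_k$. Likewise, $\be=b_l$ at $u=1$. Continuity in $u$ completes the proof of Eq.\,\eqref{range}.

\section{Exact Expression of $\be$}\label{sec:exact}

Suppose that transitions between the two extreme levels are possible, i.e., $T_{1N},T_{N1}>0$. Then
\begin{equation}\label{exact}
\boxed{\ \be=\frac1D\ln\frac{c_1T_{N1}}{c_NT_{1N}}+\frac1\pi\int_{-\infty}^{\infty}\Arg\left[1-G\Big(x+\frac{i\pi}{D}\Big)\right]dx\ }
\end{equation}
where $\Arg$ is the principal value of the argument. The integrand never meets the branch cut and decays exponentially. The first term is the two-level result \eqref{two} for the extreme levels, and the integral is the full contribution of the other transitions.

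We prove a more general formula, valid for any distribution of $Q$ with finitely many values of both signs. Let $D_+$ and $-D_-$ be the largest and the smallest of these values, and let $\gamma=\pi/\max(D_+,D_-)$. Then
\begin{equation}\label{exactgen}
\be=\frac{\gamma}{\pi}\ln\frac{P(D_+)}{P(-D_-)}+\frac1\pi\int_{-\infty}^{\infty}\Big\{\Arg\big[1-G(x+i\gamma)\big]-\phi(x)\Big\}\,dx\ ,
\end{equation}
with $\phi(x)=\gamma D_--\pi$ for $x>0$ and $\phi(x)=\pi-\gamma D_+$ for $x<0$. For $D_\pm=D$ one has $\phi=0$, and Eq.\,\eqref{exact} follows.

The idea of recovering a root from the phase of an analytic function is classical; it underlies the Burniston--Siewert method for transcendental equations\,\cite{Burniston1973}. What makes it effective here is that the imaginary part of $F$ has a fixed sign in a strip that depends only on the support of $Q$. Indeed, Eq.\,\eqref{F} gives
\begin{equation}\label{imF}
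{\rm Im}\,F(x+it)=\me{\int_0^{|Q|}e^{-xs\,{\rm sgn}\,Q}\,\sin(ts)\,ds}>0\qquad\text{for }0<t\le\gamma\ ,
\end{equation}
since $0\le ts\le\pi$ throughout the integral. The principal logarithm of $F$ is therefore analytic in this strip, with $0<\Arg F<\pi$.

For a cutoff $\Lambda>|\be|$, define
\begin{equation}
I(t)=\int_{-\Lambda}^{\Lambda}\Arg F(x+it)\,dx\ .
\end{equation}
On the real axis, $F<0$ to the left of $\be$ and $F>0$ to its right. By Eq.\,\eqref{imF}, $\Arg F$ tends to $\pi$ and to $0$, respectively, as $t\to0^+$. Bounded convergence then gives $I(0^+)=\pi(\Lambda+\be)$. The Cauchy--Riemann equation $\partial_t\Arg F=\partial_x\ln|F|$ yields
\begin{equation}\label{CR}
I(\gamma)=\pi(\Lambda+\be)+\int_0^\gamma\ln\left|\frac{G(\Lambda+it)-1}{G(-\Lambda+it)-1}\right|dt\ ,
\end{equation}
where we used $|\Lambda+it|=|-\Lambda+it|$. For $z=x+it$, uniformly in $t$ and up to exponentially small relative corrections,
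\begin{equation}\label{tails}
G(z)-1\simeq P(-D_-)\,e^{zD_-}\quad(x\to+\infty)\ ,\qquad
G(z)-1\simeq P(D_+)\,e^{-zD_+}\quad(x\to-\infty)\ .
\end{equation}
The last term of Eq.\,\eqref{CR} thus equals $\gamma\ln[P(-D_-)/P(D_+)]+\gamma(D_--D_+)\Lambda+o(1)$ as $\Lambda\to\infty$.

Finally, $1-G=-zF$, and both $\Arg z$ and $\Arg F$ lie in $(0,\pi)$ on the line $z=x+i\gamma$. Hence
\begin{equation}
\Arg(1-G)=\Arg z+\Arg F-\pi\ \in\ (-\pi,\pi)\ .
\end{equation}
Since $\int_{-\Lambda}^\Lambda\Arg(x+i\gamma)\,dx=\pi\Lambda$, we obtain
\begin{equation}
\int_{-\Lambda}^{\Lambda}\Arg\big[1-G(x+i\gamma)\big]dx=I(\gamma)-\pi\Lambda
=\pi\be-\gamma\ln\frac{P(D_+)}{P(-D_-)}+\gamma(D_--D_+)\Lambda+o(1)\ .
\end{equation}
The term linear in $\Lambda$ equals $\int_{-\Lambda}^\Lambda\phi\,dx$. By Eq.\,\eqref{tails}, $\Arg(1-G)-\phi$ decays exponentially as $x\to\pm\infty$. Letting $\Lambda\to\infty$ proves Eq.\,\eqref{exactgen}.

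\section{Large $M$ Limit}

When the monitoring leads to the uniform state, $T_{mn}\to1/N$ and $G(z)\to Z(z)\Tr[\rho_0e^{zH}]/N$, with $Z(z)=\Tr e^{-zH}$\,\cite{Giachetti2020,Gherardini2021}. By Eq.\,\eqref{exact}, the limiting scale factor is
\begin{equation}\label{exactinf}
\be^{(\infty)}=b_{1N}+\frac1\pi\int_{-\infty}^\infty\Arg\left[1-\frac{Z(z)}{N}\Tr\big(\rho_0e^{zH}\big)\right]_{z=x+i\pi/D}dx\ .
\end{equation}
For three levels this becomes
\begin{equation}
\be^{(\infty)}(\alpha,\beta)=\beta+\frac{\Delta_2-\Delta_1}{v}\,\alpha+\frac1\pi\int_{-\infty}^\infty\Arg\left[1-\frac{Z(z)\,\tilde Z(\alpha,\beta-z)}{3\,\tilde Z(\alpha,\beta)}\right]_{z=x+i\pi/D}dx\ ,
\end{equation}
which is the function computed numerically in Ref.\,\cite{Giachetti2020}. As a check, for a thermal state $G(\beta-z)=G(z)$. The integrand is then odd about $x=\beta/2$, and $\be^{(\infty)}=\beta$.

We now determine how far $\be$ is from this limit at finite $M$.

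\subsection{Distance Between the Scale Factors of Two Protocols}

Let $T$ and $R$ be stochastic matrices, not necessarily unital, with $R_{mn}>0$ for $m\neq n$. Denote their scale factors by $\beta_T(c)$ and $\beta_R(c)$, and the characteristic function of $T$ by $G_T$. We compare $T$ and $R$ through Hilbert's projective distance\,\cite{Birkhoff1957} between their off-diagonal entries,
\begin{equation}
\delta(T,R)=\ln\frac{\max_{m\neq n}T_{mn}/R_{mn}}{\min_{m\neq n}T_{mn}/R_{mn}}\ .
\end{equation}
Three statements hold. First, whenever $\delta$ is finite,
\begin{equation}\label{upper}
\sup_c|\beta_T(c)-\beta_R(c)|\le\frac{\delta(T,R)}{\Delta}\ .
\end{equation}
Second, for any nonempty open set $\mathcal U$ of initial populations,
\begin{equation}\label{iff}
G_T\big(\beta_R(c)\big)=1\ \text{ for all }c\in\mathcal U
\quad\Longleftrightarrow\quad
T_{mn}=f\,R_{mn}\ \text{ for all }m\neq n\text{ and some constant }f\ .
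\end{equation}
Third, there is a constant $C>0$, depending only on $R$ and on the spectrum, such that
\begin{equation}\label{lower}
\sup_c|\beta_T(c)-\beta_R(c)|\ge C\,\delta(T,R)\qquad\text{whenever }\delta(T,R)\le1\ .
\end{equation}
Thus the function $c\mapsto\be$ determines all the transition probabilities between distinct levels up to one common factor, and does so in a stable way.

Equation \eqref{upper} follows from Eq.\,\eqref{stab}. For $Q\neq0$, the ratio of the two heat distributions is a weighted average of the $T_{mn}/R_{mn}$, whatever the initial state.

For the other two statements, we associate with any real array $X_{mn}$, $m\neq n$, the function
\begin{equation}
F_X(\epsilon;c)=-\sum_{m\neq n}X_{mn}R_{mn}\,c_n\int_0^{E_m-E_n}e^{-\epsilon s}ds\ ,
\end{equation}
which is linear in $X$ and in $c$. The choices $X=1$ and $X_{mn}=T_{mn}/R_{mn}$ give the function \eqref{F} for $R$ and for $T$. The key step is the following claim: \emph{if $F_X(\beta_R(c);c)=0$ for all $c$ in a nonempty open set $\mathcal U$, then $X$ is constant.}

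To prove it, we may take $\mathcal U$ connected. For each $\epsilon$, the linear form $c\mapsto F_1(\epsilon;c)$ is nonzero, since the coefficient of $c_1$ is negative. Each level set of $\beta_R$ therefore lies in a hyperplane and has empty interior. It follows that $\beta_R(\mathcal U)$ contains an open interval $J$ with $0\notin J$. Fix $\epsilon\in J$. The kernel of $F_1(\epsilon;\cdot)$ in $\mathbb R^N$ meets the open cone generated by $\mathcal U$, so it is spanned by its intersection with that cone. On this intersection $F_X(\epsilon;\cdot)$ vanishes by hypothesis. The two linear forms are thus proportional,
\begin{equation}\label{prop}
F_X(\epsilon;\cdot)=f(\epsilon)\,F_1(\epsilon;\cdot)\ .
\end{equation}

Now define the $\epsilon$-independent matrix $\mathcal A_X$ by $(\mathcal A_Xy)_n=\sum_{m\neq n}X_{mn}R_{mn}(y_m-y_n)$, and let $y_m(\epsilon)=e^{-\epsilon E_m}$. Since $\epsilon F_X=\sum_nc_ne^{\epsilon E_n}(\mathcal A_Xy(\epsilon))_n$, Eq.\,\eqref{prop} reads
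\begin{equation}\label{eig}
\mathcal A_X\,y(\epsilon)=f(\epsilon)\,\mathcal A_1\,y(\epsilon)\ .
\end{equation}
Both matrices annihilate constant vectors, so they act on $\mathbb R^N$ modulo constants. On this quotient $\mathcal A_1$ is invertible. Indeed, if $\mathcal A_1y$ is a constant vector, evaluating it at a largest and at a smallest entry of $y$ shows that it is zero, and then that $y$ is constant. As $y(\epsilon)$ is not constant, $f(\epsilon)$ is an eigenvalue of $\mathcal A_1^{-1}\mathcal A_X$ on the quotient. There are finitely many eigenvalues, so $f(\epsilon)$ takes the same value $f$ at $N$ distinct points of $J$. The corresponding vectors $y(\epsilon)$ form a basis of $\mathbb R^N$, because a nonzero real combination of $N$ distinct real exponentials has at most $N-1$ real zeros. Equation \eqref{eig} then gives $\mathcal A_X=f\mathcal A_1$, that is, $X=f$. This proves the claim.

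The direct implication in Eq.\,\eqref{iff} is the claim applied to $X_{mn}=T_{mn}/R_{mn}$, on the nonempty open part of $\mathcal U$ where $\beta_R\neq0$. The opposite implication follows from $G_T-1=f\,(G_R-1)$.

To prove Eq.\,\eqref{lower}, fix a closed ball $\mathcal B$ of strictly positive populations, and put $\|X\|=\max_{c\in\mathcal B}|F_X(\beta_R(c);c)|$. By the claim, this seminorm vanishes exactly on constant arrays. The same is true of $\max X-\min X$. Equivalence of norms in finite dimension gives $\|X\|\ge C_1(\max X-\min X)$ with $C_1>0$. Now take $X$ proportional to $T_{mn}/R_{mn}$, with $\min X=1$. Then $\max X=e^\delta\le e$ and $\|X\|\ge C_1\delta$. By Eq.\,\eqref{upper}, for $c\in\mathcal B$ both $\beta_T(c)$ and $\beta_R(c)$ lie in a compact interval that does not depend on $T$. On this interval, $0<\partial_\epsilon F_X\le e\,\partial_\epsilon F_1\le C_2$. Since $F_X(\beta_T(c);c)=0$,
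\begin{equation}
C_1\delta\le\|X\|\le C_2\max_{c\in\mathcal B}|\beta_T(c)-\beta_R(c)|\ ,
\end{equation}
which is Eq.\,\eqref{lower}.

Let us apply Eq.\,\eqref{iff} to a possibly dissipative dynamics $T(t)$ that tends to $R_{mn}=\nu_m$, with asymptotic populations $\nu_m>0$. The theorem of Ref.\,\cite{Hernandez2024} states that the asymptotic scale factor also applies at time $t$ if $T_{mn}(t)=f(t)\nu_m$ for all $m\neq n$. This condition is obtained there from detailed balance and an almost complete loss of memory. Equation \eqref{iff} shows that it is also \emph{necessary}, as soon as the relation is required on an open set of initial states, however small. Some requirement of this kind is unavoidable, since a single thermal state satisfies the relation under every unital map. Equations \eqref{upper} and \eqref{lower} give the size of the error when the condition holds only approximately.

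\subsection{Rate of Convergence}\label{sec:rate}

Let the waiting times be independent and identically distributed, which includes the case of a fixed $\tau$. Then $T^{(M)}=W^{\sf T}\,\overline L^{\,M-1}W$. Denote by $\sigma$ and $\lambda$ the operator norms of $W$ and $\overline L$ on the vectors whose entries sum to zero, and set $\eta_M=(N-1)\sigma^2\lambda^{M-1}$. Whenever $\eta_M<1$,
\begin{equation}\label{rate}
\sup_c\big|\be^{(M)}-\be^{(\infty)}\big|\le\frac1\Delta\ln\frac{1+\eta_M}{1-\eta_M}\ ,
\end{equation}
and moreover
\begin{equation}\label{gap}
1-\lambda\ge(1-\mu)(1-\sigma^2)\ ,\qquad \mu=\max_{m\neq n}|\mu_{mn}|\ ,\qquad \mu_{mn}=\overline{e^{-i(E_m-E_n)\tau}}\ .
\end{equation}
The two factors in Eq.\,\eqref{gap} separate the role of the waiting times from that of the observable. Note that Eq.\,\eqref{rate} is uniform in $\rho_0$, although $\be^{(\infty)}$ is an unbounded function of $\rho_0$.

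To derive Eq.\,\eqref{rate}, let $e_n$ be the projection of the $n$th basis vector on the zero-sum subspace, so that $\|e_n\|^2=1-1/N$. Then $T^{(M)}_{mn}-1/N=e_m\cdot T^{(M)}e_n$, whence $|NT^{(M)}_{mn}-1|\le\eta_M$. It suffices now to use Eq.\,\eqref{upper} with $R_{mn}=1/N$.

To derive Eq.\,\eqref{gap}, associate with a real vector $p$ the operator $\hat p=\sum_kp_k\proj{\Omega_k}$. In the energy basis, $\hat p_{nn}=(W^{\sf T}p)_n$ and $\sum_{m,n}|\hat p_{mn}|^2=\|p\|^2$. For zero-sum unit vectors $p$ and $q$,
\begin{equation}\label{qLp}
q\cdot\overline Lp=\overline{\Tr\big[\hat q\,U\hat p\,U^\dagger\big]}=\sum_{m,n}\mu_{mn}\,\hat p_{mn}\,\hat q_{nm}\ .
\end{equation}
Since $\mu_{nn}=1$, the Cauchy--Schwarz inequality with weight $1$ on the diagonal and $\mu$ elsewhere gives
\begin{equation}
|q\cdot\overline Lp|\le\Big[\mu+(1-\mu)\|W^{\sf T}p\|^2\Big]^{1/2}\Big[\mu+(1-\mu)\|W^{\sf T}q\|^2\Big]^{1/2}\le\mu+(1-\mu)\sigma^2\ ,
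\end{equation}
which is Eq.\,\eqref{gap}.

Suppose now that $H$ and $O$ have no nontrivial common invariant subspace, which is the condition for thermalization identified in Ref.\,\cite{Gherardini2021}. Then $\hat p$ commutes with $H$ only if $p$ is constant, and so $\sigma<1$. If $\tau$ has a probability density, then $\mu<1$ and hence $\lambda<1$.

For a fixed $\tau$ one has $\mu=1$, but $\lambda<1$ still holds outside a discrete set of values of $\tau$. In fact, $\|Lp\|=\|p\|$ forces $U\hat pU^\dagger=\hat q$ with $q=Lp$, that is, $U_{kl}(p_l-q_k)=0$ in the basis of $O$. The entries $U_{kk}$, and the entries $U_{kl}$ with $H_{kl}\neq0$, are analytic in $\tau$ and not identically zero. Away from their zeros we get $q=p$ and $[H,\hat p]=0$, so $p$ is constant.

The exponent given by Eqs.\,\eqref{rate} and \eqref{gap} cannot be improved in general. Take $\mu=0$, which is realized by a sum of independent times uniform on the intervals $[0,2\pi/|E_m-E_n|]$. Equation \eqref{qLp} gives $\overline L=WW^{\sf T}$, so $\lambda=\sigma^2$ and $T^{(M)}=(W^{\sf T}W)^M$. The off-diagonal entries of $T^{(M)}$ differ from one another by at most $\delta$. On the zero-sum subspace, $T^{(M)}$ is therefore within $2(N-1)\delta$ of a multiple of the identity. If $\sigma_0$ is the smallest singular value of $W$ on that subspace, we get $\delta\ge(\sigma^{2M}-\sigma_0^{2M})/[4(N-1)]$. By Eq.\,\eqref{lower}, the left-hand side of Eq.\,\eqref{rate} is then exactly of order $\sigma^{2M}$ whenever $\sigma_0<\sigma<1$.

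\subsection{The Spin-$1$ Case}

As an illustration, take $H=\omega(\cos\theta\,S_z+\sin\theta\,S_x)$, $O=S_z$ and a fixed $\tau$. This family contains the first Hamiltonian simulated in Ref.\,\cite{Giachetti2020}. The matrices $W$ and $L$ consist of the squared moduli of spin-$1$ rotation matrices, with tilt angles $\theta$ and $\chi$, where $\cos\chi=\cos^2\theta+\sin^2\theta\cos\omega\tau$. Both have the eigenvectors $(1,0,-1)$ and $(1,-2,1)$. The eigenvalues are the Legendre polynomials $\mathcal P_1$ and $\mathcal P_2$ of the cosine of the tilt angle. Hence $T^{(M)}$ is symmetric, with eigenvalues $1$ and $\ell_j=\mathcal P_j(\cos\theta)^2\,\mathcal P_j(\cos\chi)^{M-1}$, and
\begin{equation}
T_{12}=T_{23}=\frac{1-\ell_2}{3}\ ,\qquad \varrho_M\equiv\frac{T_{13}}{T_{12}}=1-\frac32\,\frac{\ell_1-\ell_2}{1-\ell_2}\ .
\end{equation}
Since the levels are equally spaced, $F=0$ is algebraic in $\xi=e^{\omega\be}$:
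\begin{equation}
\varrho_M\,(\xi+1)(c_3\xi^2-c_1)+\xi\big[(c_2+c_3)\xi-(c_1+c_2)\big]=0\ .
\end{equation}
The whole dependence on $M$, $\tau$ and $\theta$ is carried by $\varrho_M$, and $\delta=|\ln\varrho_M|$. The scale factor equals its asymptotic value for all initial states if and only if $\ell_1=\ell_2$.

\section{Estimates of $\be$}

We finally consider families of initial states
\begin{equation}\label{family}
c_n\propto w_n\,e^{-tu_n}\ ,\qquad w_n>0\ ,\qquad \min_nu_n=0\ ,\qquad t\to+\infty\ ,
\end{equation}
which include the limits $\alpha\to\pm\infty$ of Eq.\,\eqref{alphabeta}. We assume that all the entries of $T$ are positive, as is the case for $\eta_M<1$ and for $M=\infty$.

\subsection{Asymptotic Behavior Away from the Extreme Levels}

If the limiting state is neither $\ket{E_1}$ nor $\ket{E_N}$, then $Q$ still takes both signs in the limit. By continuity, $\be$ tends to a finite value $\bar\beta_{\rm eff}$, given by Eq.\,\eqref{exactgen}. In particular, for $M=\infty$ and a limiting state $\ket{E_k}$ with $1<k<N$,
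\begin{equation}\label{plateau}
-\frac{1}{\Delta_k}\ln\frac{N-1}{N-k}<\bar\beta_{\rm eff}<\frac{1}{\Delta_{k-1}}\ln\frac{N-1}{k-1}\ .
\end{equation}
Indeed, $G=1$ reads $\sum_{m\neq k}e^{-\bar\beta_{\rm eff}(E_m-E_k)}=N-1$. For $\bar\beta_{\rm eff}>0$, the left-hand side exceeds $(k-1)e^{\bar\beta_{\rm eff}\Delta_{k-1}}$, which gives the upper bound. This bound is approached when the lower levels cluster at $E_{k-1}$ and the upper ones are sent to infinity. The lower bound follows from $H\to-H$. For $N=3$ and $k=2$, one recovers the bounds of Ref.\,\cite{Giachetti2020}.

\subsection{Asymptotic Behavior Near an Extreme Level}

Let $u_1=0$, $w_1=1$ and $u_n>0$ for $n>1$. Then
\begin{equation}\label{linear}
\be=rt+\kappa+o(1)\ ,\qquad r=\min_{n>1}\frac{u_n}{E_n-E_1}\ ,\qquad
\sum_{n\in\mathcal S}T_{1n}\,w_n\,e^{\kappa(E_n-E_1)}=1-T_{11}\ ,
\end{equation}
where $\mathcal S$ is the set of indices at which the minimum is attained. The slope is thus the same at finite $M$ as at $M=\infty$, and the measurements affect only the constant $\kappa$.

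To prove this, evaluate Eq.\,\eqref{G} at $z=rt+\kappa'$ with $\kappa'$ fixed. As $t\to\infty$, the factors $c_ne^{z(E_n-E_1)}$ tend to $1$ for $n=1$, to $w_ne^{\kappa'(E_n-E_1)}$ for $n\in\mathcal S$, and to zero otherwise. The factors $e^{-z(E_m-E_1)}$ tend to zero for $m>1$. Hence
\begin{equation}
G(rt+\kappa')\ \to\ T_{11}+\sum_{n\in\mathcal S}T_{1n}\,w_n\,e^{\kappa'(E_n-E_1)}\ .
\end{equation}
This limit increases with $\kappa'$ from $T_{11}<1$ to infinity, and equals $1$ at $\kappa'=\kappa$. For large $t$, the function $F$ therefore changes sign between $rt+\kappa-\varepsilon$ and $rt+\kappa+\varepsilon$, for any $\varepsilon>0$. This proves Eq.\,\eqref{linear}. States tending to $\ket{E_N}$ are treated by $H\to-H$.

For the states \eqref{alphabeta} with $\Delta_1>\Delta_2$ and $t=-\alpha$, the two ratios in Eq.\,\eqref{linear} are $(D+\Delta_2)/v$ and $(\Delta_1-\Delta_2)/v$. Thus $\mathcal S=\{3\}$, with $w_3=e^{-\beta D}$. Including the mirror case, we obtain for $\alpha\to-\infty$
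\begin{equation}
\be=\beta+\frac{\Delta_2-\Delta_1}{v}\,\alpha+o(1)+\frac1D\times
\begin{cases}
\ \ \,\ln\big[(1-T_{11})/T_{13}\big] & \text{if }\Delta_1>\Delta_2\ ,\\[2pt]
-\ln\big[(1-T_{33})/T_{31}\big] & \text{if }\Delta_1<\Delta_2\ .
\end{cases}
\end{equation}
The slope is the one found in Ref.\,\cite{Giachetti2020}. For $M=\infty$, the full asymptote is $b_{13}\pm(\ln2)/D$.

\subsection{Limits of the Present Results}

Equation \eqref{exactgen} also covers initial states with vanishing populations, and the partial thermalization of Ref.\,\cite{Gherardini2021}, because it involves only the distribution of $Q$. It is a quadrature, and in general it does not reduce to elementary functions. The bounds in Eq.\,\eqref{range} rely on unitality, and the rate \eqref{rate} on independent, identically distributed waiting times. The constant $C$ in Eq.\,\eqref{lower} is not explicit, and we make no claim about its dependence on $N$.

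\section{Conclusions}

We have determined the scale factor of the quantum-heat fluctuation relation for any number of levels and of projective measurements. It equals the two-level expression for the extreme levels plus an explicit phase integral. As the observable is varied, it takes exactly the values between the smallest and the largest partial inverse temperature of the initial state.

At finite $M$, the largest deviation of $\be$ from its asymptotic value is of the same order as the spread $\delta$ of the off-diagonal transition probabilities, when this spread is small. The deviation vanishes for all initial states precisely under the condition of Ref.\,\cite{Hernandez2024}. Under the thermalization conditions of Sec.\,\ref{sec:rate}, it decays exponentially in $M$, uniformly in the initial state.

Equations \eqref{exact} and \eqref{upper} require only the conditional probabilities $T_{mn}$, which have been measured for a nitrogen-vacancy qutrit\,\cite{Hernandez2022,Hernandez2024}. They can therefore be applied directly to such data. Two problems left open are the size of $C$ for large $N$, and the analogue of Eq.\,\eqref{range} for non-unital dynamics with a prescribed steady state.

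\end{document}
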